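\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{pro}[df]{Proposition}
\newtheorem{rema}[df]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[The projection property for solvable Lie algebras]{A short proof of the projection property\\ for solvable Lie algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Boasso--Larotonda spectrum of a solvable Lie algebra acting on a Banach space is compact, is non-empty and has the projection property for ideals. It uses only Cartan's homotopy formula, Liouville's theorem, the open mapping theorem and the spectrum of a single operator.
\end{abstract}
\maketitle

\section{Introduction}

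Taylor \cite{T} attached to commuting bounded operators $a_1,\ldots,a_n$ on a Banach space the set of those $\lambda\in\C^n$ for which the Koszul complex of $a-\lambda$ is not exact. Boasso and Larotonda \cite{BL} replaced the tuple by a finite dimensional complex solvable Lie algebra $L$ acting on a Banach space $E\ne 0$, and obtained a set $\Sp(L,E)$ of characters of $L$. The nilpotent case was treated independently by Fainshtein \cite{F}. The main result of \cite{BL} is that $\Sp(L,E)$ is compact and non-empty, and that
$$
\Sp(I,E)=\{f|_I : f\in\Sp(L,E)\}\qquad\text{for every ideal $I$ of $L$.}
$$

The difficulty lies in extending a given $f\in\Sp(I,E)$. One has to show that $f$ vanishes on $[L,I]$, since otherwise no extension is a character, and then to find an extension whose complex is not exact. In \cite{BL} the first step uses the simply connected group of $L$, a change of rings theorem for $\operatorname{Tor}$ and the dimension of coadjoint orbits. The second uses Taylor's theory of analytically parametrized complexes. Ott \cite{O} pointed out a gap in that proof and gave another, based on the projection property of a second joint spectrum, the approximate point spectrum. See \cite{BS} for an account of the subject.

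Here each step is reduced to the spectrum of one operator. For the first, Cartan's formula puts $f(y)$ in the spectrum of an operator $\theta(y)$. Replacing $y$ by $e^{t\ad x}y$ only conjugates this operator, so Liouville's theorem gives $f([x,y])=0$. For the second, the value of the extension is a boundary point of the spectrum of an operator on a quotient of a space of bounded functions. We need no auxiliary joint spectrum, Lie group, triangular form, dual complex or long exact sequence.

Several ingredients have earlier sources. The reduction to codimension one and the splitting of the complex are those of \cite{T,BL}. The idea that boundedness forces $f$ to be invariant comes from \cite{BL}, and applying Liouville's theorem to conjugates by exponentials is a classical device, as in \cite{R}. Proposition \ref{onto} is a form of \cite[Lemma 3.1]{T}; compare \cite{S} and \cite[Proposition 4.6]{B}. Passing to bounded families is also a standard technique; see \cite{BHW}. What we offer is the direct route through these ideas, and we claim no priority for the separate steps.

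Section 2 contains the definition and the first step. The theorem is proved in Section 3, and Section 4 recovers the consequences drawn in \cite{BL}.

\section{The joint spectrum of a Lie algebra of operators}

Throughout, $L$ is a finite dimensional complex solvable Lie algebra, $L^2=[L,L]$, and $E$ is a non-zero complex Banach space on which $L$ acts on the right by bounded operators. Thus $e[x,y]=(ex)y-(ey)x$. A \emph{character} of $L$ is a functional $f\in L^*$ with $f(L^2)=0$. The spectrum of a bounded operator $T$ is denoted by $\sigma(T)$.

The space $K(L)=E\otimes\wedge L$ is a finite direct sum of copies of $E$, hence a Banach space. For a character $f$, let $d_f$ be the bounded operator on $K(L)$ that vanishes in degree $0$ and is given in positive degrees by
\begin{align*}
d_f(e\otimes x_1\wedge\cdots\wedge x_p)
={}&\sum_{k}(-1)^{k+1}\bigl(ex_k-f(x_k)e\bigr)\otimes x_1\wedge\cdots\widehat{x_k}\cdots\wedge x_p\\
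&+\sum_{k<l}(-1)^{k+l}e\otimes[x_k,x_l]\wedge x_1\wedge\cdots\widehat{x_k}\cdots\widehat{x_l}\cdots\wedge x_p ,
\end{align*}
where a hat marks an omitted factor. This is the Chevalley--Eilenberg boundary \cite[Chapter XIII]{CE}, so $d_f^2=0$. We call $d_f$ \emph{exact} if its range equals its kernel. Since $d_f$ is homogeneous, this means that the homology vanishes in every degree.

\begin{df}[\cite{BL}]
$\Sp(L,E)$ is the set of characters $f$ of $L$ such that $d_f$ is not exact.
\end{df}

For $x\in L$, extend $\ad x$ to a derivation of $\wedge L$, and define bounded operators on $K(L)$ by
$$
\varepsilon_x(e\otimes\omega)=e\otimes x\wedge\omega,\qquad
\theta(x)(e\otimes\omega)=ex\otimes\omega-e\otimes(\ad x)\omega .
$$
Then $\theta$ is the tensor product of two right actions of $L$, so
\begin{equation}\label{rep}
\theta([x,y])=\theta(y)\theta(x)-\theta(x)\theta(y).
\end{equation}
We also have Cartan's formula
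\begin{equation}\label{cartan}
d_f\varepsilon_x+\varepsilon_xd_f=\theta(x)-f(x).
\end{equation}
To check it, expand $d_f(e\otimes x\wedge\omega)$ with $\omega=x_1\wedge\cdots\wedge x_p$. The term in which $x$ acts on $e$ is $(ex-f(x)e)\otimes\omega$. The terms in which $x$ enters a bracket add up to $-e\otimes(\ad x)\omega$, and the remaining ones to $-\varepsilon_xd_f(e\otimes\omega)$. It follows from \eqref{cartan} and $d_f^2=0$ that $\theta(x)$ commutes with $d_f$.

If $I$ is an ideal of $L$, then $K(I)$ is a closed subspace of $K(L)$ on which $d_f$ agrees with $d_{f|_I}$. It is invariant under $\theta(x)$ for every $x\in L$, and we write $\theta_I(x)$ for the restriction.

\begin{pro}\label{inv}
Let $I$ be an ideal of $L$ and let $f\in\Sp(I,E)$. Then

{\rm (i)} $f(y)\in\sigma(\theta_I(y))$ for every $y\in I$;

{\rm (ii)} $f([L,I])=0$.
\end{pro}

\begin{proof}
(i) Apply \eqref{cartan} to the algebra $I$: on $K(I)$ the operator $A=\theta_I(y)-f(y)$ equals $d_f\varepsilon_y+\varepsilon_yd_f$ and commutes with $d_f$. If $A$ were invertible, then for every $z\in\ker d_f$ we would have $A^{-1}z\in\ker d_f$, and hence $z=d_f\varepsilon_yA^{-1}z$. So $d_f$ would be exact.

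(ii) Let $x\in L$ and $y\in I$, and put $y_t=e^{t\ad x}y\in I$ for $t\in\C$. Exponentiating \eqref{rep} gives
$$
\theta_I(y_t)=e^{-t\theta_I(x)}\,\theta_I(y)\,e^{t\theta_I(x)} .
$$
By (i), the entire function $t\mapsto f(y_t)$ therefore takes its values in the bounded set $\sigma(\theta_I(y))$. So it is constant, and its derivative at $0$, which is $f([x,y])$, vanishes.
\end{proof}

\section{The fundamental properties}

Say that a bounded operator $A\colon X\to Y$ between Banach spaces is \emph{onto with constant $C>0$} if each $y\in Y$ has a preimage of norm at most $C\|y\|$. By the open mapping theorem, every surjection is onto with some constant. We use two textbook facts, whose proofs we recall.

\smallskip
\noindent(A) \emph{If for each $y$ in the closed unit ball of $Y$ there is an $x$ with $\|x\|\le C$ and $\|y-Ax\|\le\frac12$, then $A$ is onto with constant $2C$.}

Indeed, apply the hypothesis to the successive remainders, rescaled, and sum a geometric series.

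\smallskip
\noindent(B) \emph{If $T$ is a bounded operator on a non-zero complex Banach space, then $T-\lambda$ fails to be onto for some $\lambda\in\C$.}

Indeed, let $\lambda$ be a boundary point of $\sigma(T)$. If $T-\lambda$ were onto with constant $C$, then by (A) $T-\mu$ would be onto with constant $2C$ for all $\mu$ near $\lambda$. For such $\mu$ outside $\sigma(T)$ we would get $2C\ge\|(T-\mu)^{-1}\|\ge|\mu-\lambda|^{-1}$, which is false as $\mu\to\lambda$.

\begin{thm}\label{compact}
$\Sp(L,E)$ is a compact subset of $L^*$.
\end{thm}

\begin{proof}
By Proposition \ref{inv}(i), $|f(y)|\le\|\theta(y)\|$ for $f\in\Sp(L,E)$ and $y\in L$, so the spectrum is bounded. The characters form a closed subspace of $L^*$ and $f\mapsto d_f$ is norm continuous. It therefore remains to show that exactness survives small perturbations.

Suppose that $d_f\colon K(L)\to\ker d_f$ is onto with constant $C$, and let $g$ be a character with $\|d_g-d_f\|\le 1/(5C)$. Take $z\in\ker d_g$ with $\|z\|\le1$. Since $\|d_fz\|\le1/(5C)$, we have $d_fz=d_fv$ with $\|v\|\le 1/5$. Next, $z-v=d_fu$ with $\|u\|\le 6C/5$. Hence
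$$
\|z-d_gu\|=\|v+(d_f-d_g)u\|\le\tfrac15+\tfrac6{25}<\tfrac12 .
$$
By (A), $d_g$ maps $K(L)$ onto $\ker d_g$.
\end{proof}

The next statement extends (B) to homology, which need not be a Banach space.

\begin{pro}\label{onto}
Let $d$ and $T$ be commuting bounded operators on a complex Banach space $K$, with $d^2=0$, and put $Z=\ker d$. If $dK\ne Z$, then $dK+(T-\lambda)Z\ne Z$ for some $\lambda\in\C$.
\end{pro}

\begin{proof}
Let $\Gamma$ be the closed unit ball of $Z$. Let $K^\infty$ and $Z^\infty$ be the Banach spaces of all bounded functions from $\Gamma$ to $K$ and to $Z$, with the supremum norm. Operators act on them pointwise. Put
$$
Q=Z^\infty\big/\,\overline{dK^\infty}.
$$
The inclusion $\Gamma\to Z$ is an element of $Z^\infty$. If it were within $\frac12$ of an element of $dK^\infty$, then (A) would give $dK=Z$. Thus $Q\ne0$. Since $T$ commutes with $d$, it induces a bounded operator on $Q$, and by (B) there is a $\lambda$ such that $T-\lambda$ does not map $Q$ onto $Q$.

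If the map $K\oplus Z\to Z$, $(u,v)\mapsto du+(T-\lambda)v$, were onto, it would be onto with some constant. Choosing preimages pointwise would give $Z^\infty=dK^\infty+(T-\lambda)Z^\infty$, contrary to the choice of $\lambda$.
\end{proof}

\begin{thm}[Projection property]\label{proj}
Let $I$ be an ideal of $L$ and let $\pi\colon L^*\to I^*$ be the restriction map. Then $\Sp(I,E)=\pi(\Sp(L,E))$.
\end{thm}

\begin{proof}
If $I\ne L$, then $I+L^2\ne L$ because $L/I$ is solvable. Any hyperplane containing $I+L^2$ is an ideal of $L$ and has $I$ as an ideal. By induction on $\dim L/I$ we may therefore assume that $L=I\oplus\C x$.

Put $T=\theta_I(x)$. Each element of $K(L)$ is uniquely of the form $u+\varepsilon_xv$ with $u,v\in K(I)$. If $F$ is a character of $L$ and $f=F|_I$, then \eqref{cartan} gives
\begin{equation}\label{cone}
d_F(u+\varepsilon_xv)=d_fu+(T-F(x))v-\varepsilon_xd_fv .
\end{equation}

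Suppose first that $d_f$ is exact, and let $w=u+\varepsilon_xv\in\ker d_F$. By \eqref{cone}, $d_fv=0$, so $v=d_fv'$ with $v'\in K(I)$. By \eqref{cone} again, the cycle $w+d_F\varepsilon_xv'$ lies in $K(I)$, where every cycle is a boundary. So $w$ is a boundary, and $d_F$ is exact. This proves $\pi(\Sp(L,E))\subseteq\Sp(I,E)$.

Conversely, let $f\in\Sp(I,E)$ and put $Z=\ker d_f\subseteq K(I)$. Since $L^2=[L,I]$, Proposition \ref{inv}(ii) shows that every linear extension of $f$ to $L$ is a character. In particular, $T$ commutes with $d_f$. Proposition \ref{onto} provides $\lambda\in\C$ and $z\in Z$ such that
$$
z\notin d_fK(I)+(T-\lambda)Z .
$$
Let $F$ be the extension of $f$ with $F(x)=\lambda$. Then $d_Fz=0$. If $z=d_F(u+\varepsilon_xv)$, then \eqref{cone} forces $v\in Z$ and $z=d_fu+(T-\lambda)v$, which is excluded. Hence $F\in\Sp(L,E)$.
\end{proof}

\begin{thm}\label{nonvoid}
$\Sp(L,E)$ is not empty.
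\end{thm}

\begin{proof}
For the zero ideal, $K(0)=E\ne0$ and the boundary is zero. So $\Sp(0,E)=\{0\}$, and Theorem \ref{proj} applies.
\end{proof}

\section{Consequences}

For $x\in L$, let $\sigma(x)$ be the spectrum of the operator $e\mapsto ex$ on $E$. The applications in \cite[Section 4]{BL} can be collected as follows.

\begin{pro}\label{cons}
{\rm (i)} If $L$ is nilpotent, then $\sigma(x)=\{f(x):f\in\Sp(L,E)\}$ for every $x\in L$. In particular, $|f(x)|$ is at most the operator norm of $x$ for $f\in\Sp(L,E)$, and $\Sp(L,E)=\{0\}$ implies $\sigma(x)=\{0\}$.

{\rm (ii)} If $L$ is solvable, then $\Sp(I,E)=\{0\}$ for every ideal $I\subseteq L^2$, and $\sigma(x)=\{0\}$ for every $x\in L^2$.
\end{pro}

\begin{proof}
(i) The case $x=0$ is Theorem \ref{nonvoid}. For $x\ne0$, let $C_1=L$ and $C_{k+1}=[L,C_k]$. The subalgebras $\C x+C_k$ descend from $L$ to $\C x$, and each is an ideal of the preceding one. By Theorem \ref{proj}, $\Sp(L,E)$ restricts onto $\Sp(\C x,E)$. The complex of $\C x$ consists of the single map $x-f(x)\colon E\to E$, so evaluation at $x$ identifies $\Sp(\C x,E)$ with $\sigma(x)$.

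(ii) Characters vanish on $L^2$, so the first assertion follows from Theorems \ref{proj} and \ref{nonvoid}. The derived algebra of a complex solvable Lie algebra is nilpotent, so the second follows by applying (i) to $L^2$.
\end{proof}

\begin{rema}\rm
Up to Theorem \ref{proj}, solvability was used only to find a hyperplane containing $I+L^2$. With the same definition of the spectrum, Theorem \ref{compact} therefore holds for every finite dimensional complex Lie algebra $L$, and Theorem \ref{proj} holds whenever $L/I$ is solvable.
\end{rema}

\end{document}
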